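# Arbitrary intersections of special approximating ideals and the weak Vopěnka principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Herzog, Hu and Zhu proved that special preenveloping ideals are closed under finite intersections, and under set-indexed intersections when coproducts are exact. We determine, for every ring $R$, when the restriction on the size of the family can be removed in $R\text{-Mod}$. This is possible if and only if $R$ is left pure semisimple or the weak Vopěnka principle holds. The same condition characterizes the completeness of all ideal cotorsion pairs. We also answer a question of those authors by showing that sums of special precovering, or special preenveloping, ideals need not be special.

## 1. Introduction

### Known results

Ideal approximation theory was introduced by Fu, Guil Asensio, Herzog and Torrecillas [FGHT]. Fu, Herzog, Hu and Zhu [FHHZ, Theorems 4, 11, 13] proved the following statements and their duals.

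* In an exact category, a finite intersection of special preenveloping ideals is special preenveloping.
* If coproducts are exact, the same holds for set-indexed intersections.
* If moreover the relevant Ext groups are sets, then $a^\perp$ is special preenveloping for every morphism $a$.

They left open whether sums of special precovering, or special preenveloping, ideals are special. Later work treats finite intersections in triangulated categories [Rec], transfinite powers of ideals [EFHO], and completeness criteria in Frobenius categories [STWZ]. To my knowledge, the set-indexed theorem is still the strongest intersection theorem for module categories. It does not reach a general ideal cotorsion pair $(\mathcal I,\mathcal J)$, since $\mathcal J=\bigcap_{a\in\mathcal I}a^\perp$ is an intersection over a proper class.

Whether all *classical* cotorsion pairs are complete is Salce's problem. Eklof and Shelah [ES] showed that a negative answer is consistent. Cox [Co] obtained a positive answer over hereditary rings from Vopěnka's principle together with diamond principles, and asked whether large cardinals are necessary. We solve the ideal version of the problem for all rings and find its exact large cardinal strength. We make no claim about the classical version.

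### New results

We work in Gödel–Bernays set theory with global choice. A *family* of ideals may be indexed by a proper class. A graph is a set with a binary relation. We use the weak Vopěnka principle in the following form.

> **(WVP)** There is no sequence of graphs $(G_\alpha)_{\alpha\in\mathrm{Ord}}$ such that a homomorphism $G_\alpha\to G_\beta$ exists exactly when $\alpha\ge\beta$.

This is the "semi-weak" form of [AR1]. Wilson [W] proved it equivalent to the usual form, and to the large cardinal axiom "Ord is Woodin". It fails if there is no measurable cardinal, and it holds in $(V_\delta,V_{\delta+1})$ when $\delta$ is a Woodin cardinal.

A ring is *left pure semisimple* if every left module is a direct sum of finitely generated modules.

**Theorem A.** *For any ring $R$, the following are equivalent.*

1. *The intersection of every family of special preenveloping ideals of $R\text{-Mod}$ is special preenveloping.*
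2. *The intersection of every family of special precovering ideals of $R\text{-Mod}$ is special precovering.*
3. *Every ideal cotorsion pair in $R\text{-Mod}$ is complete.*
4. *$R$ is left pure semisimple, or WVP holds.*

*If (4) fails, some Ord-indexed intersection of special preenveloping ideals is not even preenveloping.*

In particular, for abelian groups each of (1)–(3) is equivalent to "Ord is Woodin". The positive direction holds more generally.

**Theorem B.** *Assume WVP. Let $\mathcal A$ be a locally presentable additive category with any exact structure. If $\mathcal A$ has enough injective morphisms, every intersection of special preenveloping ideals is special preenveloping. If it has enough projective morphisms, every intersection of special precovering ideals is special precovering.*

The first assertion applies to all Grothendieck categories. Most of the work lies in the converse, which rests on the construction behind the following unconditional theorem.

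**Theorem C.** *If $R$ is not left pure semisimple, one can assign to every graph $X$ a special preenveloping ideal $\mathcal J_X$ of $R\text{-Mod}$ so that $\mathcal J_Y\subseteq\mathcal J_X$ if and only if there is a homomorphism $X\to Y$.*

Finally, we answer the question that follows Corollary 6 of [FHHZ].

**Theorem D.** *Over a path algebra of type $A_5$, the sum of two special precovering ideals need not be special precovering. The same holds for special preenveloping ideals.*

**Sources of the methods.** Theorem B uses the weak reflection argument of Adámek and Rosický [AR1]. Section 3 adapts Auslander's minimal elements [Au]. Section 4 combines a diagonal argument in the style of Chase's lemma with ladders on stationary sets, as in [EM]. The encoding by countable substructures and the support argument in Section 6 follow Przeździecki [P], who embedded graphs almost fully into abelian groups.

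## 2. Definitions and the positive results

In an exact category, morphisms $a:A_0\to A_1$ and $b:B_0\to B_1$ are *orthogonal* if $b_*a^*\xi=0$ for all $\xi\in\operatorname{Ext}(A_1,B_0)$. This defines ideals $\mathcal M^\perp$ and ${}^\perp\mathcal M$ for every class $\mathcal M$ of morphisms. Recall that $a^*\xi=0$ exactly when $a$ lifts along the deflation of $\xi$, and $b_*\xi=0$ exactly when $b$ extends along its inflation.

Let $\mathcal J$ be an ideal. A *$\mathcal J$-preenvelope* of $B$ is a morphism in $\mathcal J$ with domain $B$ through which all such morphisms factor. A *special* $\mathcal J$-preenvelope is a morphism in $\mathcal J$ that is the inflation of a conflation $a^*\xi$ with $a\in{}^\perp\mathcal J$. The ideal is *(special) preenveloping* if every object has a (special) preenvelope. Precovers are defined dually.

An *ideal cotorsion pair* $(\mathcal I,\mathcal J)$ satisfies $\mathcal J=\mathcal I^\perp$ and $\mathcal I={}^\perp\mathcal J$. It is *complete* if $\mathcal I$ is special precovering and $\mathcal J$ is special preenveloping. There are *enough injective morphisms* if every object $B$ has an inflation $e:B\to E$ with $e_*\operatorname{Ext}(-,B)=0$. The projective notion is dual.

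The next lemma is known [FGHT, FHHZ].

**Lemma 1.** *The following statements and their duals hold.*

*(a) A special preenveloping ideal $\mathcal J$ is preenveloping and equals $({}^\perp\mathcal J)^\perp$.*

*(b) If there are enough injective morphisms and $\mathcal I$ is precovering, then $\mathcal I^\perp$ is special preenveloping.*

*(c) In $R\text{-Mod}$, the ideal $a^\perp$ is special preenveloping for every morphism $a$.*

*Proof.* (a) Let the special preenvelope $j$ of $B$ be the inflation of $a^*\xi$. Every $b\in({}^\perp\mathcal J)^\perp$ with domain $B$ kills $a^*\xi$, so it factors through $j$.

(b) Let $\xi$ be a conflation $B\to E\to Z$ whose inflation kills $\operatorname{Ext}(-,B)$. Then every element of $\operatorname{Ext}(A_1,B)$ has the form $f^*\xi$. Let $i$ be an $\mathcal I$-precover of $Z$, and let $j$ be the inflation of $i^*\xi$. For $a:A_0\to A_1$ in $\mathcal I$, write $fa=ic$. Then $j_*a^*f^*\xi=c^*j_*i^*\xi=0$. So $j$ is a special $\mathcal I^\perp$-preenvelope.

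(c) This is [FHHZ, Theorem 13]. Its dual applies because products of modules are exact. ∎

**Proof of Theorem B.** We first show that WVP implies the following.

> $(*)$ For every class $\mathcal X$ of objects in a locally presentable category, some product of a set of members of $\mathcal X$ has a morphism to every member of $\mathcal X$.

Let $Z_\alpha$ be the product of the members of rank less than $\alpha$. There are projections $Z_\alpha\to Z_\beta$ for $\alpha\ge\beta$. If $(*)$ fails, then for each $\alpha$ there is no morphism $Z_\alpha\to Z_\beta$ once $\beta$ is large enough. Pass to an Ord-indexed subsequence with no morphisms from earlier to later terms. Locally presentable categories embed fully into graphs [AR2, 2.65], so this contradicts WVP.

Let $(\mathcal I,\mathcal J)$ be an ideal cotorsion pair in $\mathcal A$. The comma categories $\mathcal A\downarrow A$ and $B\downarrow\mathcal A$ are locally presentable [AR2, 1.57].

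In $\mathcal A\downarrow A$, let $\mathcal X$ consist of the deflations of all conflations $b_*\xi$ ending in $A$, with $b\in\mathcal J$. A morphism to $A$ belongs to $\mathcal I$ exactly when it maps to every member of $\mathcal X$. Hence the product given by $(*)$ is an $\mathcal I$-precover of $A$.

In $B\downarrow\mathcal A$, let $\mathcal X$ consist of the morphisms in $\mathcal J$. Membership means extending along a fixed class of inflations, so $\mathcal X$ is closed under products. Hence $(*)$ gives a $\mathcal J$-preenvelope of $B$.

By Lemma 1(a), an intersection of special preenveloping ideals $\mathcal J_i$ equals $(\bigcup_i{}^\perp\mathcal J_i)^\perp$. It is therefore the right half of an ideal cotorsion pair. The left half is precovering, so Lemma 1(b) applies. The dual statements of Lemma 1 give the second assertion. ∎

**Proposition 2.** *In Theorem A, conditions (1)–(3) are equivalent and follow from (4).*

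*Proof.* Lemma 1(a) gives (3)⇒(1), as in the previous paragraph. Assume (1), and let $(\mathcal I,\mathcal J)$ be an ideal cotorsion pair. Then $\mathcal J=\bigcap_{a\in\mathcal I}a^\perp$ is special preenveloping by Lemma 1(c), and $\mathcal I$ is special precovering by the dual of Lemma 1(b). Thus (1)⇔(3), and dually (2)⇔(3). Theorem B shows that WVP implies (1).

Suppose $R$ is left pure semisimple, and let $(\mathcal I,\mathcal J)$ be an ideal cotorsion pair. Given $A$, take all morphisms $C\to A$ in $\mathcal I$ with $C$ in a representative set of finitely generated modules. The induced map $\bigoplus C\to A$ lies in $\mathcal I$, because membership is a lifting property. It is an $\mathcal I$-precover, because every module is a direct sum of finitely generated ones. Lemma 1(b) and its dual now give (3). ∎

In Sections 3–6, $R$ is a ring that is **not** left pure semisimple.

## 3. A chain of finitely generated modules

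Consider a chain $T\to M_0\to M_1\to\cdots$ of finitely generated modules, with composites $u_n:T\to M_n$. Put
$$\varphi_n(N)=\operatorname{Hom}(M_n,N)\,u_n\subseteq\operatorname{Hom}(T,N),\qquad \varphi_\omega(N)=\bigcap_n\varphi_n(N).$$
These subgroups decrease with $n$, are preserved by homomorphisms, and commute with direct sums and products.

**Lemma 3.** *There is a chain of one of the following types.*

* *Type I: $T=M_n=R$ and $u_n\notin\varphi_{n+1}(M_n)$ for all $n$.*
* *Type II: there are maps $v_n:M_n\to A_n$ such that $v_n\varphi_{n+1}(M_n)=0$ and $v_nu_n$ does not factor through a projective module.*

*Proof.* **Case 1: $R$ is not left perfect.** By Bass's theorem [AF, 28.4], there is a strictly descending chain $r_0R\supsetneq r_1R\supsetneq\cdots$. Write $r_{n+1}=r_ns_n$. Let $u_0(1)=r_0$, and let $M_n\to M_{n+1}$ be right multiplication by $s_n$. Then $u_n(1)=r_n$ and $\varphi_n(N)=r_nN$, so the chain has type I.

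From now on $R$ is left perfect, with Jacobson radical $\mathfrak r$. We use the following observation.

> $(\dagger)$ If $T$ is indecomposable and not projective, no nonzero map from $T$ to a semisimple module factors through a projective.

Otherwise some surjection from $T$ to a simple module would lift to the projective cover of that module. The cover is local, so the lift would be a split epimorphism, hence an isomorphism.

**Case 2: $R$ is left perfect but not left artinian.** The left module $\mathfrak r/\mathfrak r^2$ is not finitely generated. Otherwise, as $\mathfrak r^2$ is superfluous in $\mathfrak r$, finitely many elements would generate $\mathfrak r$ as a left ideal. Their words of length $k$ would generate $\mathfrak r^k$. By T-nilpotence and König's lemma, $\mathfrak r$ would be nilpotent, and $R$ would be left artinian.

So there is a primitive idempotent $e$ such that the local module $V=Re/\mathfrak r^2e$ has a semisimple radical of infinite length. Choose finite length submodules $0\ne K_0\subsetneq K_1\subsetneq\cdots$ of $\mathfrak rV$. Put $M_n=V/K_n$ and $T=M_0$, with the quotient maps, and let $v_n:M_n\to V/\mathfrak rV$ be the projection.

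A surjection $M_{n+1}\to M_n$ would lift to a surjective endomorphism of the indecomposable projective $R/\mathfrak r^2$-module $V$. That lift would be an automorphism carrying $K_{n+1}$ into $K_n$, which is impossible by length. Thus $v_n$ kills every map $M_{n+1}\to M_n$. The module $T$ is a proper nonzero quotient of $Re$, so it is indecomposable and not projective. By $(\dagger)$, the chain has type II.

**Case 3: $R$ is left artinian.** We use the theorem of Auslander and Fuller [Au, F]: a left artinian ring that is not left pure semisimple has a sequence $L_0\to L_1\to\cdots$ of non-isomorphisms between indecomposable modules of finite length, with every composite $L_0\to L_k$ nonzero.

Recall that the radical maps between modules of finite length form an ideal. It contains the non-isomorphisms between indecomposables, and contains no isomorphism between nonzero modules.

For $M$ of finite length, let $\psi M$ be the set of $x\in M$ with the following property: along every infinite sequence $M\to C_1\to C_2\to\cdots$ of radical maps between modules of finite length, the image of $x$ eventually lies in $\mathfrak rC_k$. Directly from the definition:

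* $\psi M$ is a submodule containing $\mathfrak rM$;
* $h(\psi M)\subseteq\psi M'$ for every $h:M\to M'$;
* if $x\notin\psi M$, some radical map $M\to C$ sends $x$ outside $\psi C$.

The module $L=\varinjlim L_k$ is nonzero, so $L\ne\mathfrak rL$. Choose $x\in L_k$ whose image is outside $\mathfrak rL$, and put $T=L_{k+1}$. The image of $x$ in $T$ is outside $\psi T$, hence outside $\mathfrak rT$. If $T$ were projective, $L_k\to T$ would therefore be surjective, hence an isomorphism. So $T$ is not projective.

Call $u:T\to M$ *persistent* if $u(T)\not\subseteq\psi M$. Call it *minimal* if, in addition, its composite with every non-injective quotient map of $M$ is not persistent. Every persistent map becomes minimal in some quotient. If $u$ is minimal and $hu$ is persistent, then $h$ is injective.

The map $1_T$ is persistent, so there is a minimal $u_0:T\to M_0$. Given a minimal $u_n$, compose it with a radical map that keeps it persistent, and pass to a quotient to obtain a minimal $u_{n+1}:T\to M_{n+1}$. The map $M_n\to M_{n+1}$ is radical and injective, so the length strictly increases.

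Consequently no $h:M_{n+1}\to M_n$ is injective, and so $hu_{n+1}(T)\subseteq\psi M_n$. Let $v_n$ be the projection onto the semisimple module $M_n/\psi M_n$. By $(\dagger)$, the chain has type II. ∎

Fix a chain as in Lemma 3.

## 4. Ladder modules and small maps

Choose an infinite cardinal $\mu=\mu^{\aleph_0}\ge|R|$. Put $\lambda=\mu^+$, and let $W$ be the set of ordinals below $\lambda$ of cofinality $\omega$. Put
$$\Pi=\prod_{(\alpha,n)\in\lambda\times\omega}M_n .$$
Let $m_{\alpha,n}:T\to\Pi$ be $u_n$ in coordinate $(\alpha,n)$ and zero elsewhere.

A *ladder* is a sequence $\ell=(p_k)_{k<\omega}$ of points $p_k=(\alpha_k,n_k)\in\lambda\times\omega$, strictly increasing in both entries. Its *limit* is $\sup_k\alpha_k$. For $S\subseteq W$, it is an *$S$-ladder* if its limit lies in $S$. An infinite subset of a ladder is a ladder with the same limit.

Let $\sigma_\ell:M_{n_0}\to\Pi$ be the transition map $M_{n_0}\to M_{n_k}$ in each coordinate $p_k$, and zero elsewhere. Define
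$$P_S=\bigoplus_{(\alpha,n)}M_n+\sum_{\ell\text{ an }S\text{-ladder}}\operatorname{im}\sigma_\ell\ \subseteq\ \Pi,\qquad P=P_W .$$
A finitely generated submodule of $P_S$ is supported on the union of a finite set and finitely many $S$-ladders. In particular, its support is countable.

**Lemma 4.** *Every finite subset of $P$ lies in a submodule of $P$ that is a direct summand of $\Pi$ and is isomorphic to a finite direct sum of modules $M_n$. Consequently, a map $T\to P$ lies in $\varphi_\omega(P)$ if and only if all its coordinates lie in $\varphi_\omega$.*

*Proof.* The subset involves finitely many points and ladders. Partition their union into finitely many points and ladders so that each original one is a union of pieces. The corresponding coordinate embeddings and maps $\sigma_\ell$ give a map from a finite direct sum of modules $M_n$ to $P$, whose image contains the subset. Reading the first coordinate of each piece gives a left inverse defined on $\Pi$. The second assertion follows because $T$ is finitely generated. ∎

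A family $(z_p)_{p\in\lambda\times\omega}$ in $\operatorname{Hom}(T,N)$ is *$S$-summable in $N$* if for every $S$-ladder $\ell=(p_k)$ there is $z_\ell:T\to N$ with
$$z_\ell-\sum_{k<j}z_{p_k}\in\varphi_{n_j}(N)\qquad\text{for all }j. \tag{1}$$
Homomorphisms preserve summability. The family $(m_p)$ is $S$-summable in $P_S$: take $m_\ell=\sigma_\ell u_{n_0}$, and note that each tail of $\ell$ is again an $S$-ladder.

"For almost all $p$" will mean: for all $p=(\alpha,n)$ with $\alpha$ and $n$ above some fixed bounds in $\lambda$ and $\omega$. We write $z(t)$ for the coordinate of $z$ at $t$.

**Lemma 5.** *Let $S\subseteq W$ be stationary, and let $(z_p)$ be $S$-summable in $N$.*

*(a) If $N=\bigoplus_tC_t$, there is a finite set of indices such that, for almost all $p$, we have $z_p(t)\in\varphi_\omega(C_t)$ for every $t$ outside that set.*

*(b) If $N=P_{S'}$ with $S'\cap S=\varnothing$, there is $\gamma<\lambda$ such that, for almost all $p$, we have $z_p(\beta,i)\in\varphi_\omega(M_i)$ for every $\beta>\gamma$ and $i<\omega$.*

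*Proof.* Suppose the conclusion of (a) or (b) fails. Given any sequence $\gamma_0,\gamma_1,\ldots<\lambda$, we can recursively choose points $p_k=(\alpha_k,n_k)$ and coordinates $t_k$ such that:

* $\alpha_k>\gamma_k$, and $p_k$ exceeds $p_{k-1}$ in both entries;
* $z_{p_j}(t_k)=0$ for $j<k$;
* $z_{p_k}(t_k)\notin\varphi_\omega$, and $z_{p_{k-1}}(t_{k-1})\notin\varphi_{n_k}$;
* in case (b), $t_k=(\beta_k,i_k)$ with $\beta_k>\gamma_k$.

The second condition can be met because the earlier $z_{p_j}$ have finite support in (a), and countable, hence bounded, support in (b). The second half of the third condition is met by taking $n_k$ large.

Make the choices using a fixed well-ordering. Then $\alpha_k$, and $\beta_k$ in case (b), are functions of $(\gamma_0,\dots,\gamma_k)$. The ordinals closed under these countably many functions contain a club in $\lambda$. Choose $\delta\in S$ in that club, and let $(\gamma_k)$ increase to $\delta$. Then $\ell=(p_k)$ is a ladder with limit $\delta$.

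By (1),
$$z_\ell(t_k)\equiv z_{p_k}(t_k)\not\equiv0\pmod{\varphi_{n_{k+1}}}.$$
The $t_k$ are distinct, by the second and third conditions. In (a), this contradicts finite generation of $T$.

In (b), the $\beta_k$ converge to $\delta\notin S'$ from below. So each $S'$-ladder contains only finitely many $t_k$. This contradicts the description of supports in $P_{S'}$. ∎

Call $g:P_S\to N$ *small* if, for all but finitely many $n$, the elements $gm_{\alpha,n}$ $(\alpha<\lambda)$ lie in at most $\mu$ cosets of $\varphi_\omega(N)$. Smallness depends only on the family $(gm_p)$. Small maps form a subgroup and are preserved by postcomposition.

By Solovay's splitting theorem, $W$ has $\lambda$ pairwise disjoint stationary subsets. Fix such a collection and one member $S_*$ of it. Put
$$Q=P_{S_*},\qquad H(N)=\operatorname{Hom}(Q,N)/\{\text{small maps}\}.$$
Then $H$ is an additive functor to abelian groups. All tensor products below are over $\mathbb Z$.

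**Lemma 6.**

*(a) $H$ preserves direct sums. In particular, $H(N\otimes U)\cong H(N)\otimes U$, naturally in the free abelian group $U$.*

*(b) If $S$ is stationary and $S\cap S'=\varnothing$, every map $g:P_S\to P$ with image in $P_{S'}$ is small.*

*Proof.* (a) The canonical map $\bigoplus H(C_t)\to H(\bigoplus C_t)$ is injective, as the projections show. Given $g:Q\to\bigoplus C_t$, apply Lemma 5(a) to $(gm_p)$. Subtracting finitely many components of $g$ leaves a map $g'$ with $g'm_p\in\varphi_\omega$ for almost all $p$. Bounded subsets of $\lambda$ have size at most $\mu$, so $g'$ is small. This proves surjectivity.

(b) Apply Lemma 5(b) to $(gm_p)$ to obtain $\gamma$. By Lemma 4, for almost all $p$ the coset $gm_p+\varphi_\omega(P)$ is determined by the coordinates $(\beta,i)$ with $\beta\le\gamma$. Only countably many of these are nonzero, so there are at most $\mu^{\aleph_0}=\mu$ possibilities. ∎

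## 5. An extension that small maps cannot induce

**Proposition 7.** *There are a map $v:P\to A$ and an extension $\xi\in\operatorname{Ext}(A,K)$ such that, for every set $I$, every small $g:Q\to P^{(I)}$ and every $\eta\in\operatorname{Ext}(A^{(I)},K)$,*
$$(v^{(I)}g)^*\eta\ne(v|_Q)^*\xi .$$

*Proof.* For a chain of type II, put $A=\prod_{(\alpha,n)}A_n$ and let $v$ be induced by the $v_n$. For type I, put $A=P$ and $v=1$. In both cases let $\xi$ be a presentation
$$0\to K\to F\xrightarrow{\ \rho\ }A\to0$$
with $F$ free. Suppose that equality holds for some small $g$ and some $\eta$.

Since $\lambda=\mu^+$ is regular, there are $n_*$ and unbounded sets $Z_n\subseteq\lambda$, for $n\ge n_*$, such that $gm_{\alpha,n}$ is constant modulo $\varphi_\omega(P^{(I)})$ as $\alpha$ ranges over $Z_n$.

**Type II.** Take $n=n_*$ and distinct $\alpha,\alpha'\in Z_n$. Put $d=m_{\alpha,n}-m_{\alpha',n}$. The map $v^{(I)}$ kills $\varphi_\omega(P^{(I)})$, so $v^{(I)}gd=0$. Hence $(vd)^*\xi=0$, and $vd$ factors through $F$. But its coordinate at $(\alpha,n)$ is $v_nu_n$, a contradiction.

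**Type I.** Identify $\operatorname{Hom}(T,N)$ with $N$, so that $\varphi_n(N)=r_nN$ with $r_n=u_n(1)$. Write $\eta$ as $0\to K\to E\to P^{(I)}\to0$, and put $F'=\rho^{-1}(Q)$. The assumed equality gives a map $\tilde g:F'\to E$ that lies over $g$ and is the identity on $K$.

By Lemma 4, each finite subset of $P^{(I)}$ lies in a finitely generated free direct summand. In particular $P^{(I)}$ is flat, so $\eta$ is pure. We need two facts.

*(i) If $x\in Q$ and $gx\in\varphi_\omega(P^{(I)})$, then $x$ has a lift $\tilde x\in F'$ with $\tilde g\tilde x\in\varphi_\omega(E)$.*

Indeed, $gx\in\varphi_\omega(L)$ for a free summand $L$ of $P^{(I)}$. Lifting $L$ to $E$ gives a preimage $y\in\varphi_\omega(E)$ of $gx$. For any lift $x'$ of $x$, we have $\tilde gx'-y\in K$. Take $\tilde x=x'-(\tilde gx'-y)$.

*(ii) If $w\in F'$, $\rho w\in r_nQ$ and $\tilde gw\in r_nE$, then $w\in r_nF$.*

Indeed, write $w=r_nw'+c$ with $w'\in F'$ and $c\in K$. Applying $\tilde g$ shows that $c\in K\cap r_nE=r_nK$.

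The common limit points of the sets $Z_n$ form a club, which meets $S_*$. So there is an $S_*$-ladder $((\beta_n,n))_{n\ge n_*}$ with $\beta_n\in Z_n$. Define
$$d_{\alpha,n}=\begin{cases}m_{\alpha,n}-m_{\beta_n,n}&\text{if }n\ge n_*\text{ and }\alpha\in Z_n,\\0&\text{otherwise.}\end{cases}$$

For an $S_*$-ladder $\ell=(p_k)$, let $d_\ell=\sum_kd_{p_k}$, summed coordinatewise. This is a difference of two sums of elements $m_p$, each taken over a finite set or an $S_*$-ladder. The same is true of each tail. Hence $d_\ell\in Q$ and (1) holds in $Q$. All $gd_p$ lie in $\varphi_\omega(P^{(I)})$, so (1) shows that all $gd_\ell$ do too.

Choose lifts $\tilde d_p$ and $\tilde d_\ell$ by (i). By (ii),
$$\tilde d_\ell-\sum_{k<j}\tilde d_{p_k}\in r_{n_j}F .$$
Thus $(\tilde d_p)$ is $S_*$-summable in the free module $F$. Lemma 5(a) gives a finitely generated $F_0\subseteq F$ such that
$$d_p\in\rho(F_0)+\varphi_\omega(P)\qquad\text{for almost all }p.$$

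The support of $\rho(F_0)$ is countable. We can therefore choose such a $p=(\alpha,n)$ outside this support, with $n\ge n_*$ and $\alpha\in Z_n\setminus\{\beta_n\}$. Reading the coordinate at $p$ gives $u_n\in\varphi_\omega(M_n)$. This contradicts the definition of type I. ∎

## 6. Encoding structures by ideals

A *structure* is a set, possibly empty, with two binary relations. Homomorphisms preserve both relations, and subsets carry the induced relations. Let $\mathcal C$ be the category of structures whose underlying set is a subset of $\omega$. It has $2^{\aleph_0}\le\mu$ morphisms.

For a structure $X$, let $U_X$ be the free abelian group with basis elements $e_s$, where $s:C\to X$ is a homomorphism and $C\in\mathcal C$. Write $e_\varnothing$ for the basis element with $C=\varnothing$.

A morphism $\theta:C'\to C$ of $\mathcal C$ acts on $U_X$ by $\theta e_s=e_{s\theta}$ if $s$ has domain $C$, and $\theta e_s=0$ otherwise. Consider the following maps $\pi_i:U_X^2\to U_X$, all natural in $X$:
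$$(x,y)\mapsto x,\qquad (x,y)\mapsto y,\qquad (x,y)\mapsto y-x,\qquad (x,y)\mapsto y-\theta x\quad(\theta\text{ in }\mathcal C).$$
Assign to their indices $i$ pairwise disjoint stationary sets $S_i\subseteq W\setminus S_*$. Define
$$N_X=Q\otimes U_X^2+\sum_iP_{S_i}\otimes\ker\pi_i\ \subseteq\ P\otimes U_X^2 .$$

This is a functor of $X$. If $X'\subseteq X$, then $N_{X'}\subseteq N_X$. Each element of $N_X$ is a finite sum of tensors involving finitely many $e_s$, so it lies in $N_{X'}$ for some countable $X'\subseteq X$.

Let $\iota_X:Q\to N_X$ be $q\mapsto q\otimes(e_\varnothing,0)$. Let $\varepsilon_X:N_X\to P$ take the coefficient of $(e_\varnothing,0)$. Then $\varepsilon_X$ is natural in $X$, and $\varepsilon_X\iota_X$ is the inclusion $Q\subseteq P$.

**Proposition 8.** *Let $h:N_X\to N_Y^{(I)}$ be a module homomorphism. If $\varepsilon_Y^{(I)}h\iota_X:Q\to P^{(I)}$ is not small, there is a homomorphism $X\to Y$.*

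*Proof.* Put $D=H(P^{(I)})$. Sending $w\in U_X^2$ to the class of $q\mapsto h(q\otimes w)$ defines, by Lemma 6(a), an additive map
$$\bar h:U_X^2\to H(P^{(I)}\otimes U_Y^2)=D\otimes U_Y^2 .$$

Let $w\in\ker\pi_i$. The map $q\mapsto(1\otimes\pi_i)h(q\otimes w)$ is defined on $Q+P_{S_i}$. By the definition of $N_Y$, its image lies in a direct sum of copies of $P_{W\setminus S_i}$. By Lemma 6(b), each of its components is small as a map from $P_{S_i}$ to $P$, hence also as a map from $Q$ to $P$. Lemma 6(a) now gives
$$(1\otimes\pi_i)\bar h(w)=0 .$$

The first three maps $\pi_i$ show that $\bar h(x,y)=(\Phi x,\Phi y)$ for a single additive map $\Phi:U_X\to D\otimes U_Y$. The remaining ones show that $\Phi$ commutes with every $\theta$. The coefficient of $e_\varnothing$ in $\Phi(e_\varnothing)$ is the class of $\varepsilon_Y^{(I)}h\iota_X$, which is nonzero.

For each countable $Z\subseteq X$, choose an isomorphism $s_Z:C_Z\to Z$ with $C_Z\in\mathcal C$. The element $\Phi(e_{s_Z})$ is fixed by the operator $1_{C_Z}$. Therefore
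$$\Phi(e_{s_Z})=\sum_{f:Z\to Y}\nu_Z(f)\otimes e_{fs_Z}$$
for a finitely supported function $\nu_Z:\operatorname{Hom}(Z,Y)\to D$. For $Z'\subseteq Z$, commutation with $\theta=s_Z^{-1}s_{Z'}$ gives
$$\nu_{Z'}(f')=\sum_{f|_{Z'}=f'}\nu_Z(f). \tag{2}$$

By (2), the size of $\operatorname{supp}\nu_Z$ is nondecreasing in $Z$. It is positive because $\nu_\varnothing\ne0$. It is bounded because a countable union of countable sets is countable. Let it be maximal at $Z_0$.

For $Z_0\subseteq Z'\subseteq Z$, equation (2) shows that restriction is a bijection $\operatorname{supp}\nu_Z\to\operatorname{supp}\nu_{Z'}$. Fix $f_0\in\operatorname{supp}\nu_{Z_0}$. Its unique extensions $f_Z\in\operatorname{supp}\nu_Z$, for $Z\supseteq Z_0$, are compatible. Their union is a homomorphism $X\to Y$. ∎

Take $v$, $A$, $K$ and $\xi$ from Proposition 7, and put
$$a_X=v\varepsilon_X:N_X\to A,\qquad\mathcal J_X=a_X^\perp .$$
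Each $\mathcal J_X$ is special preenveloping by Lemma 1(c).

Let $I=\operatorname{Ext}(A,K)$. Let
$$\eta:\quad0\to K\to E\to A^{(I)}\to0$$
be the extension whose restriction to the summand indexed by $\zeta\in I$ is $\zeta$. Pulling back along $a_Y^{(I)}$ gives
$$\eta_Y:\quad0\to K\xrightarrow{\ b_Y\ }E_Y\to N_Y^{(I)}\to0,\qquad E_Y\subseteq E\oplus N_Y^{(I)}.$$
For $Y'\subseteq Y$ we have $E_{Y'}\subseteq E_Y$, compatibly with $b_{Y'}$ and $b_Y$. Each element of $E_Y$ lies in $E_{Y'}$ for some countable $Y'\subseteq Y$.

**Theorem 9.** *For structures $X$ and $Y$, the following are equivalent:*

*(i) there is a homomorphism $X\to Y$;*

*(ii) $\mathcal J_Y\subseteq\mathcal J_X$;*

*(iii) $b_Y\in\mathcal J_X$.*

*Proof.* (i)⇒(ii). By naturality, $a_X$ factors through $a_Y$.

(ii)⇒(iii). For each $\zeta\in\operatorname{Ext}(A,K)$, the extension $a_Y^*\zeta$ is a pullback of $\eta_Y$, so $b_Y$ kills it. Thus $b_Y\in\mathcal J_Y$.

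(iii)⇒(i). We have $(b_Y)_*a_X^*\xi=0$. The exact sequence
$$\operatorname{Hom}(N_X,N_Y^{(I)})\to\operatorname{Ext}(N_X,K)\to\operatorname{Ext}(N_X,E_Y)$$
gives $h$ with $a_X^*\xi=h^*\eta_Y$. Pulling back along $\iota_X$ yields
$$(v|_Q)^*\xi=(v^{(I)}g)^*\eta,\qquad\text{where }g=\varepsilon_Y^{(I)}h\iota_X .$$
By Proposition 7, $g$ is not small. Proposition 8 gives a homomorphism $X\to Y$. ∎

Regarding graphs as structures with empty second relation proves **Theorem C**.

## 7. Proof of Theorem A

**Lemma 10.** *If WVP fails, there are structures $X_\alpha$ and $Y_\alpha$, for $\alpha\in\mathrm{Ord}$, such that:*

*(a) there is a homomorphism $X_\alpha\to Y_\beta$ for all $\alpha$ and $\beta$;*

*(b) every homomorphism $X_\alpha\to Y_{\alpha+1}$ has image of size at least $\aleph_\alpha$.*

*Proof.* Let $(G_\alpha)$ witness the failure of WVP. Each $G_\alpha$ is nonempty, since it does not map to $G_{\alpha+1}$. Make it a structure whose first relation is its edge relation and whose second relation holds for all pairs.

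Let $\Delta_\alpha$ be the set $\aleph_\alpha$, with first relation holding for all pairs and second relation $\ne$. Put
$$X_\alpha=\Delta_\alpha\times G_\alpha,\qquad Y_\beta=\Delta_\beta\sqcup G_\beta .$$

If $\alpha\le\beta$, there are homomorphisms $X_\alpha\to\Delta_\alpha\to\Delta_\beta$. If $\alpha\ge\beta$, there are homomorphisms $X_\alpha\to G_\alpha\to G_\beta$. This proves (a).

The structure $X_\alpha$ is connected under the second relation. So a homomorphism $f:X_\alpha\to Y_{\alpha+1}$ lands in one of the two parts. It cannot land in $G_{\alpha+1}$, since its restriction to $\{0\}\times G_\alpha$ would be a graph homomorphism $G_\alpha\to G_{\alpha+1}$. So it lands in $\Delta_{\alpha+1}$, and it is then injective on $\Delta_\alpha\times\{x\}$ for any $x\in G_\alpha$. This proves (b). ∎

By Proposition 2, it remains to prove the last assertion of Theorem A. Assume that $R$ is not left pure semisimple and that WVP fails. Put
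$$\mathcal J=\bigcap_{\alpha\in\mathrm{Ord}}\mathcal J_{X_\alpha}.$$
Suppose that $K$ has a $\mathcal J$-preenvelope $j:K\to C$.

Choose $\alpha$ with $\aleph_\alpha>|C|+\aleph_0$, and put $Y=Y_{\alpha+1}$. By Lemma 10(a) and Theorem 9, $b_Y\in\mathcal J$. Thus $b_Y=cj$ for some $c:C\to E_Y$.

The image of $c$ lies in $E_{Y'}$ for some $Y'\subseteq Y$ with $|Y'|\le|C|+\aleph_0$. Hence $b_{Y'}$ factors through $j$, and so
$$b_{Y'}\in\mathcal J\subseteq\mathcal J_{X_\alpha}.$$
Theorem 9 gives a homomorphism $X_\alpha\to Y'$. Since $|Y'|<\aleph_\alpha$, this contradicts Lemma 10(b). So $\mathcal J$ is not preenveloping, and Theorem A is proved. ∎

## 8. Proof of Theorem D

Consider representations over a field $k$ of the quiver
$$1\leftarrow2\leftarrow3\to4\to5 .$$
Write $[i,j]$ for the interval representation, and $S(i)$ and $P(i)$ for the simple and the indecomposable projective at $i$. By the dual of Lemma 1(c), the ideals
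$$\mathcal I_1={}^\perp1_{S(1)},\qquad\mathcal I_5={}^\perp1_{S(5)}$$
are special precovering. Put $\mathcal I=\mathcal I_1+\mathcal I_5$ and $X=[2,4]$.

The modules $X$, $[3,4]$ and $[2,3]$ are quotients of $P(3)$. The kernels are $P(1)\oplus P(5)$, $P(2)\oplus P(5)$ and $P(1)\oplus P(4)$, respectively. Therefore
$$\operatorname{Ext}(X,S(1))\cong k\cong\operatorname{Ext}(X,S(5)),\qquad\operatorname{Ext}([3,4],S(1))=0=\operatorname{Ext}([2,3],S(5)).$$

Since $\operatorname{End}X=k$, the first formula gives $\mathcal I_1(X,X)=\mathcal I_5(X,X)=0$. Hence $1_X\notin\mathcal I$.

By the second formula, the monomorphism $a:X\to[3,4]\oplus[2,3]$ given by the two quotient maps lies in $\mathcal I$. The algebra is hereditary, so $a^*$ maps onto $\operatorname{Ext}(X,B)$ for every $B$. Every morphism in $\mathcal I^\perp$ therefore kills $\operatorname{Ext}(X,-)$, which means that $1_X\in{}^\perp(\mathcal I^\perp)$.

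Thus $\mathcal I\ne{}^\perp(\mathcal I^\perp)$. By the dual of Lemma 1(a), $\mathcal I$ is not special precovering.

Over the opposite quiver, the dual argument uses the epimorphism $[3,4]\oplus[2,3]\to[2,4]$. It shows that the sum of the special preenveloping ideals $1_{S(1)}^\perp$ and $1_{S(5)}^\perp$ is not special preenveloping. ∎
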